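# A short proof of the Krichever–Novikov theorem on commuting difference operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Krichever and Novikov [KN, Theorem 2.1] describes the spectral curve and the common eigenfunction of two commuting difference operators whose orders need not be coprime. We deduce all three of its parts from one lemma on triangular matrices. The proof also identifies the exact general position condition and counts the poles on singular curves.

## 1. The theorem

Let $(Ty)_n=y_{n+1}$, and let

$$L=\sum_{i=-N_-}^{N_+}u_i(n)T^i,\qquad A=\sum_{i=-M_-}^{M_+}v_i(n)T^i\qquad(N_\pm,M_\pm\ge1)$$

be commuting operators with complex coefficients. Their highest and lowest coefficients are assumed to vanish nowhere. Put

$$r_\pm=\gcd(N_\pm,M_\pm),\qquad p_\pm=N_\pm/r_\pm,\qquad q_\pm=M_\pm/r_\pm,\qquad N=N_++N_-.$$

In a solution of $Ly=Ey$, the values $y_0,\dots,y_{N-1}$ are arbitrary, and every $y_n$ is a fixed $\mathbb C[E]$-linear combination of them. So $A$ acts on the solutions by a polynomial $N\times N$ matrix $A(E)$. Put

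$$R(w,E)=\det(w-A(E)).$$

The *spectral curve* $\Gamma$ is the compact Riemann surface of $R=0$, which may be disconnected. Its points over $E=\infty$ are the *punctures*, and $\Gamma^0$ is their complement.

Expand $H_+=A^{p_+}L^{-q_+}$ in descending powers of $T$, and $H_-=A^{p_-}L^{-q_-}$ in ascending powers. These are infinite triangular matrices. Their diagonal entries $\lambda_n^\pm$ are nonzero and, as we shall see, have period $r_\pm$. The hypothesis of the theorem is:

**(H)** The $r_++r_-$ pairs $(q_\pm/p_\pm,\ \lambda_i^\pm)$, $0\le i<r_\pm$, are distinct.

Call $n\in\mathbb Z$ *regular* if the unit row $e_n$ is a cyclic vector for each of two diagonal blocks: that of $H_+$ with indices $n-r_++1,\dots,n$, and that of $H_-$ with indices $n,\dots,n+r_--1$. This says that two determinants, rational in finitely many coefficients of $L$ and $A$, are nonzero. It is automatic if $r_+=r_-=1$.

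The punctures will be labelled $P_i^\pm$, with $i$ modulo $r_\pm$. For $P=P_i^\pm$ put

$$d_P(n)=\lfloor\pm(n-i)/r_\pm\rfloor .$$

Let $\Delta_n^\pm$ be the divisor with multiplicity $d_P(n)-d_P(0)$ at each $P=P_i^\pm$, and put $\Delta_n=\Delta_n^++\Delta_n^-$. Then $\deg\Delta_n^\pm=\pm n$, and for $n\ge0$,

$$\Delta_n=(P_1^++\dots+P_n^+)-(P_0^-+\dots+P_{n-1}^-).$$

**Theorem 1.** Assume (H).

1. $R$ has no repeated factor, and $\Gamma$ has exactly $r_++r_-$ punctures $P_i^\pm$. At $P_i^\pm$, the function $E^{-1/p_\pm}$ is a local coordinate and $w^{p_\pm}E^{-q_\pm}$ takes the value $\lambda_i^\pm$.

2. There is at most one sequence of meromorphic functions $\psi_n$ on $\Gamma$ with $L\psi=E\psi$, $A\psi=w\psi$ and $\psi_0=1$. It exists if $0$ is regular or $R$ is irreducible. Whenever it exists, there is a least divisor $D$ such that
$$D_n:=(\psi_n)+D+\Delta_n\ge0\qquad\text{for all }n.$$
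The divisor $D_n$ contains no puncture if and only if $n$ is regular. This applies in particular to $D=D_0$.

3. Let $R$ be irreducible and let $g$ be the genus of $\Gamma$. Let $W$ be the $\mathbb C$-span of the $\psi_n$. Let $\widetilde W$ be the space of meromorphic functions on $\Gamma$ whose poles on $\Gamma^0$ are bounded by $D$. Then
$$\deg D=g+\dim\widetilde W/W.$$
If the affine curve $R=0$ is smooth, then $\deg D=g$.

A function that vanishes identically on a component has order $+\infty$ there.

**Relation to the original statement.** Assertions (2a) and (2b) of [KN, Theorem 2.1] say that the pole orders of $\psi_n$ at the punctures are given by $\Delta_n$. By part 2, they hold as upper bounds for all $n$ exactly when $0$ is regular. In that case they are exact for $\psi_n$ exactly when $n$ is regular. Leading coefficients can be normalized by a gauge transformation, that is, by rescaling each $\psi_n$.

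Two hypotheses of [KN] have been made precise.

* Conditions (2.22), (2.29) and (2.38) of [KN] involve constants $v_i^\pm$ with $(v_i^\pm)^{p_\pm}=\lambda_i^\pm$. Each constant is defined only up to a $p_\pm$-th root of unity. Hypothesis (H) says that the conditions hold for every choice.
* The proof in [KN] needs certain leading coefficients to be nonzero, and infers this from the irreducibility condition (2.10). This nonvanishing is the regularity of $0$.

Section 4 shows that the literal statement is false if either point is ignored. It also shows that regularity holds in general position.

## 2. Earlier proofs, and what is new

The case $r_\pm=1$ is due to Krichever [K1] and Mumford [M]; see also [KS]. The note [K1] also considers matrix coefficients. Van Moerbeke and Mumford [vMM] treated periodic operators with several punctures. The general theorem is due to [KN]. Later work such as [MM] refers to that paper, and I know of no later proof.

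The known arguments follow two routes.

* **Formal solutions.** In [KN] one fixes a gauge and constructs an $N_\pm$-dimensional space of formal solutions at each end of the lattice. One diagonalizes $A$ on it and uses roots of unity to descend to the true local coordinate. The sum of the two spaces must then be identified with the space of all solutions. The pole count is not written out in [KN]. It is classically a separate argument, using Wronskians over the sheets and the Riemann–Hurwitz formula, as for differential operators [K2].
* **Sheaves.** Following Drinfeld [D] and Mumford [M], one builds a projective curve from a graded ring and extends a module to a sheaf on it. One then identifies the structure at infinity and computes cohomology. See [BZ, §1] for a detailed account in the differential case.

The proof below replaces $L,A$ by two monomials in them, after which a single triangular induction diagonalizes both operators. The new point is Lemma 2(b), an equivalence between the *support* of a row and the *pole orders* of the corresponding function. One direction gives the asymptotics, and the other gives the pole count. We need no gauge fixing, descent, identification of solution spaces, Wronskians, graded rings or sheaves.

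The regularity criterion and the formula for singular curves are not in [KN]. The use of rows and of a dimension count comes from [D, M]. A Bézout monomial is a familiar local parameter in the coprime case, and the induction is the usual perturbation of a simple eigenvalue.

Besides the Nullstellensatz, the proof uses two textbook facts.

* **Puiseux's theorem.** If $R$ has no repeated factor, the punctures correspond to the conjugacy classes of roots of $R(\cdot,E)$ in Puiseux series in $1/E$. A class of size $p$ has local coordinate $E^{-1/p}$.
* **Riemann's theorem.** On a connected curve of genus $g$, the space $\mathcal L(G)=\{f:(f)+G\ge0\}$ has dimension at least $\deg G+1-g$, with equality when $\deg G$ is large.

## 3. Proof of Theorem 1

### The lemma

Let $V_n^+$ be the space of formal rows $\sum_{m\le n}x_me_m$ with $x_m\in\mathbb C$. Let $V_n^-$ be the space of rows $\sum_{m\ge n}x_me_m$. Put $V^\pm=\bigcup_nV_n^\pm$. The operators act on rows by the transposed formulas

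$$Le_n=\sum_iu_i(n)e_{n+i},\qquad Ae_n=\sum_iv_i(n)e_{n+i},$$

and they still commute. The reflection $n\mapsto-n$ exchanges the two ends, so we treat $V^+$ and drop the sign.

Say that a linear bijection of $V$ has *degree* $k$ if it maps every $V_n$ onto $V_{n+k}$. Since their top coefficients never vanish, back substitution shows that $L$ and $A$ are bijections of degrees $rp$ and $rq$. Choose integers $a,b$ with $ap+bq=-1$, and put

$$t=L^aA^b,\qquad H=A^pL^{-q}.$$

Then

$$L=t^{-p}H^b,\qquad A=t^{-q}H^{-a}.\tag{1}$$

The operator $t$ has degree $-r$. The operator $H$ has degree $0$ and acts on $V_n/V_{n-1}$ by $\lambda_n$. They commute, so $\lambda_{n-r}=\lambda_n$. Since $t$ has negative degree, formal Laurent series in $t$ act on $V$ and commute with $H$.

**Lemma 2.** For each label $P=P_i^\pm$ there are a linear map $\pi_P:V^\pm\to\mathbb C((t))$ and a series $h_P=\lambda_i^\pm+O(t)$ with the following properties. Here $P$ runs over the labels of one end.

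**(a)** $\pi_P(Lx)=t^{-p}h_P^{\,b}\,\pi_P(x)$ and $\pi_P(Ax)=t^{-q}h_P^{-a}\,\pi_P(x)$.

**(b)** $x\in V_n^\pm$ if and only if $\operatorname{ord}\pi_P(x)+d_P(n)\ge0$ for all $P$.

**(c)** For $x=e_n$, equality holds in (b) at $P=P_n^\pm$. It holds at all $P$ if and only if $e_n$ is cyclic for $H$ on $V_n^\pm/tV_n^\pm$.

*Proof.* Fix $i$ with $0\le i<r$. We solve $Hf=h(t)f$ with $f\in e_i+V_{i-1}$ and $h=\lambda_i+O(t)$. Start with $f=e_i$ and $h=\lambda_i$, so that the error $Hf-h(t)f$ lies in $V_{i-1}$. If the error lies in $V_n$ with $n<i$, we move it into $V_{n-1}$ as follows.

* If $n\not\equiv i\pmod r$, add $ce_n$ to $f$. Modulo $V_{n-1}$, the error changes by $c(\lambda_n-\lambda_i)e_n$, and $\lambda_n\ne\lambda_i$ by (H).
* If $n=i-kr$, add $ct^k$ to $h$. The error changes by $-ct^kf$, and $t^kf\in V_n\setminus V_{n-1}$.

In each case one value of $c$ works. The process converges coefficientwise to a solution $f_P,h_P$, where $P=P_i$.

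The row $t^kf_{P_i}$ has top index $i-kr$. As $i$ and $k\in\mathbb Z$ vary, every integer occurs exactly once as a top index. Hence every $x\in V$ has a unique expansion

$$x=\sum_P\pi_P(x)f_P,\qquad\pi_P(x)\in\mathbb C((t)).$$

Moreover, $x\in V_n$ exactly when only terms with $i-kr\le n$ occur. This is (b), and (a) follows from (1).

The term with top index $n$ must occur in $e_n$, which is the first claim of (c). The rows $t^{-d_P(n)}f_P$ form an eigenbasis of $H$ on $V_n/tV_n$, with distinct eigenvalues. A vector is cyclic exactly when all its coordinates in such a basis are nonzero. This is the second claim. ∎

### Part 1

Put $E_P=t^{-p}h_P^{\,b}$ and $w_P=t^{-q}h_P^{-a}$, so that $w_P^pE_P^{-q}=h_P$. By (a) and (c), the sequence $y_n=\pi_P(e_n)$ is a nonzero solution of $Ly=E_Py$, $Ay=w_Py$. Therefore $R(w_P,E_P)=0$.

In the formal coordinate $z=t\,h_P^{-b/p}$ we have $E_P=z^{-p}$. The $p$ values of $z=E^{-1/p}$ thus give $p$ conjugate Puiseux roots of $R(\cdot,E)$. Since $\gcd(p,q)=1$, their leading terms are $cE^{q/p}$, where $c$ runs over all $p$-th roots of $\lambda_i^\pm$.

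By (H), the labels together give $r_+p_++r_-p_-=N$ roots with distinct leading terms. The polynomial $R$ is monic of degree $N$ in $w$. So these are all its roots, and they are simple. Puiseux's theorem gives part 1.

### Part 2

Over the function field of any component of $\Gamma$, the eigenvalue $w$ of $A(E)$ is simple. The common eigenfunctions therefore form a line over that field, and over any extension of it. This gives uniqueness. It also shows that the expansion of a meromorphic eigenfunction at $P$ is proportional to $(\pi_P(e_n))_n$.

By (c), $\pi_P(e_0)\ne0$ for $P=P_0^+$, and for every $P$ if $0$ is regular. Every component contains a puncture. So we can normalize $\psi_0=1$ if $R$ is irreducible or $0$ is regular.

Now suppose $\psi$ exists. For a finite row $x$, write $\psi(x)=\sum x_n\psi_n$. Its expansion at $P$ is $\pi_P(x)/\pi_P(e_0)$.

At $Q\in\Gamma^0$, the least admissible multiplicity of $D$ is $\max_n(-\operatorname{ord}_Q\psi_n)$. Every $\psi_n$ is a $\mathbb C[E]$-combination of $\psi_0=1,\psi_1,\dots,\psi_{N-1}$. So this maximum is finite, and it is zero for all but finitely many $Q$.

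At a puncture $P$, (b) and (c) give $\min_n\big(\operatorname{ord}\pi_P(e_n)+d_P(n)\big)=0$. The least admissible multiplicity there is therefore $\operatorname{ord}\pi_P(e_0)+d_P(0)$. Thus $D$ exists, and

$$\operatorname{ord}_P\psi(x)+\operatorname{mult}_P(D+\Delta_n)=\operatorname{ord}\pi_P(x)+d_P(n).\tag{2}$$

For $x=e_n$ the left side is $\operatorname{mult}_PD_n$. By (c), it vanishes at every puncture exactly when $n$ is regular.

### Part 3

Put $\mathcal L_{m,n}=\mathcal L(D+\Delta_m^-+\Delta_n^+)$. By (2) and (b), every finite row $x$ satisfies

$$\psi(x)\in\mathcal L_{m,n}\iff x\text{ is supported in }[m,n].\tag{3}$$

In particular, $\psi(x)=0$ forces $x=0$. For large $n$, (3) and Riemann's theorem give

$$\dim(W\cap\mathcal L_{-n,n})=2n+1,\qquad\dim\mathcal L_{-n,n}=2n+1+\deg D-g.$$

The spaces $\mathcal L_{-n,n}$ increase to $\widetilde W$. Hence $\dim\widetilde W/W=\deg D-g$.

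Finally, let the affine curve be smooth, with coordinate ring $B=\mathbb C[E,w]/(R)$. The eigenvalue equations show that $W$ is a $B$-module. Take $f\in\widetilde W$ and $Q\in\Gamma^0$. By the definition of $D$, some $f/\psi_n$ has no pole at $Q$. By smoothness it equals $\alpha/\beta$ with $\alpha,\beta\in B$ and $\beta(Q)\ne0$. Then $\beta f=\alpha\psi_n\in W$.

So the ideal $\{\beta\in B:\beta f\in W\}$ has no zero, and therefore contains $1$. Thus $\widetilde W=W$ and $\deg D=g$. This completes the proof of Theorem 1. ∎

## 4. The hypotheses

Nothing from here on is used in the proof above.

**Distinctness of the $v_i^\pm$ for one choice is not enough.** Take $A=T^2+T+T^{-1}+T^{-2}$ and $L=A^4$. Then $r_\pm=2$, $p_\pm=4$, and condition (2.10) of [KN] holds.

Multiply the gauge function, or the function $h$ of [KN, (2.8)], by a sequence $s$ with $s(n+2)=\varepsilon_{n\bmod2}\,s(n)$ and $\varepsilon_0^4=\varepsilon_1^4=1$. This preserves the normalization of [KN]. It lets us make the four constants $v_i^\pm$ equal to the four fourth roots of unity. Yet $R=(w^4-E)^4$ has one puncture, not four.

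**Condition (2.10) does not imply (2a), for any choice of origin.** Take $L=T^3+T^{-3}$ and $A=\sum_{i=-3}^3v_i(n)T^i$ with 3-periodic coefficients. These operators commute. Choose the six values $v_{\pm3}(n)$ distinct and nonzero, so that (H) holds. With $\lambda_n=v_3(n)$, put

$$v_1(n)=(\lambda_{n-1}-\lambda_{n-2})^{-1},\qquad v_2=v_0=v_{-1}=v_{-2}=1.$$

No coefficient of $A$ vanishes, so (2.10) holds at every $n$. Modulo $V_{n-3}^+$,

$$He_n=\lambda_ne_n+e_{n-1}+v_1(n)e_{n-2},$$

and hence

$$(H-\lambda_{n-1})(H-\lambda_n)e_n=\big(1+v_1(n)(\lambda_{n-2}-\lambda_{n-1})\big)e_{n-2}=0.$$

So no $e_n$ is cyclic. By (2) and Lemma 2(c), a normalized eigenfunction violates (2a) even as an upper bound.

**Regularity holds in general position.** Fix an irreducible spectral curve as in Theorem 1, with its labelled punctures. If $\deg D=g$, then $W=\widetilde W$, and (3) gives $\mathcal L_{n,n}=\mathbb C\psi_n$. So $D$ determines the pair up to gauge. The usual inverse construction [K1; KN, Theorem 2.2] now gives the following.

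**Proposition 3.** Outside a countable union of proper subvarieties of $\operatorname{Sym}^g\Gamma$, every $D$ is the divisor of a commuting pair with this spectral curve for which every $n$ is regular.

*Proof.* Require $\mathcal L(D+\Delta_n-P)=0$ for all $n$ and all punctures $P$. Each condition excludes a proper subvariety, because every divisor class of degree $g$ is effective, while the effective classes of degree $g-1$ form a proper subvariety.

Each $\mathcal L_{n,n}$ is then spanned by one function $\psi_n$, whose orders at the punctures are exactly the allowed ones. Take $\psi_0=1$. The functions $\psi_m,\dots,\psi_n$ are independent, since $\psi_k\in\mathcal L_{m,k}\setminus\mathcal L_{m,k-1}$. They form a basis of $\mathcal L_{m,n}$, whose dimension is at most $n-m+1$.

Expanding $E\psi_n\in\mathcal L_{n-N_-,n+N_+}$ and $w\psi_n\in\mathcal L_{n-M_-,n+M_+}$ in these bases defines $L$ and $A$. Their extreme coefficients are nonzero because the orders are exact. They commute because $[L,A]\psi=0$ and the $\psi_n$ are independent.

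Their characteristic polynomial is monic of degree $N$ and vanishes on $\Gamma$, so it is $R$. Comparing leading terms of $(A^{p_\pm}\psi)_n$ and $(L^{q_\pm}\psi)_n$ at $P_n^\pm$ shows that the $\lambda_n^\pm$ are the given ones. The divisor of this pair is at most $D$ by minimality, and has degree at least $g$ by part 3. So it equals $D$. By part 2, every $n$ is regular. ∎

## 5. Supplement: higher rank

The same count gives the punctures and Tyurin parameters in [KN, Theorems 2.3 and 2.5]. Drop (H). Suppose the pair has *rank* $l$: that is, $R=R_0^l$ with $R_0$ squarefree, and $A(E)$ is diagonalizable for generic $E$. Consider two cases.

* **Separated:** $l=r_+=r_-$, and $(q_+/p_+,\lambda_i^+)\ne(q_-/p_-,\lambda_j^-)$ for all $i,j$. Put $I=\{0,\dots,l-1\}$.
* **Glued:** $l=r_++r_-$ and $q_+/p_+=q_-/p_-$. Put $I=\{-r_-,\dots,r_+-1\}$.

**Proposition 4.** The curve $\Gamma$ is connected. It has two punctures $P^\pm$ in the separated case and one, $P^+=P^-$, in the glued case, with local coordinates $z=E^{-1/p_\pm}$. There are unique meromorphic common eigenfunctions $\psi^i$, $i\in I$, with $\psi_n^i=\delta_{in}$ for $n\in I$. In the separated case,

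$$\operatorname{ord}_{P^\pm}\psi_n^i\ge-\lfloor\pm(n-i)/l\rfloor,$$

with equality if $n\equiv i\pmod l$. If the affine curve $R_0=0$ is smooth, the polar parts on $\Gamma^0$ of the vectors $\psi_n=(\psi_n^i)$ span a space of dimension exactly $lg$.

When this space is supported at $lg$ distinct points $\gamma_s$, each point contributes one dimension. The poles are then simple, and all residues at $\gamma_s$ are proportional to one vector $\alpha_s$. These are the Tyurin parameters.

*Proof.* The finite rows form a free $\mathbb C[L]$-module on $e_0,\dots,e_{N-1}$, on which $A$ acts by the transpose of $A(E)$. So $R_0(A,L)=0$. Hence $V^\pm$ is a module over

$$\mathbb C((E^{-1}))[w]/(R_0)=\prod_PK_P,$$

where $K_P$ is the field of Laurent series at the puncture $P$.

The module $V_n^\pm$ is free of rank $N_\pm$ over $\mathbb C[[E^{-1}]]$. Modulo $E^{-1}$, the operator $H_\pm$ is triangular on it, with diagonal entries $\lambda_i^\pm$. If $K_P$ acts nontrivially on $V^\pm$, then $w^{p_\pm}E^{-q_\pm}\in K_P$ is a root of the characteristic polynomial of $H_\pm$. It therefore takes one of the values $\lambda_i^\pm$ at $P$, and $p_\pm$ divides the pole order of $E$ there.

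These pole orders sum to $N/l$. In the glued case this is $p_+=p_-$. In the separated case it is $p_++p_-$, and no puncture can serve both ends. This gives the punctures and their coordinates.

At $P^\pm$ the function $t=E^aw^b$ has order one. So $\mathbb C[[z]]=\mathbb C[[E^{-1}]][t]$ preserves each $V_n^\pm$, and $zV_n^\pm=V_{n\mp r_\pm}^\pm$.

In the separated case attach the modules $\Lambda=V_{l-1}^+$ and $\Lambda=V_0^-$ to $P^+$ and $P^-$. In the glued case take $\Lambda=V_{r_+-1}^+\oplus V_{-r_-}^-$, with finite rows embedded diagonally. In every case the $e_i$, $i\in I$, form a basis of $\Lambda/z\Lambda$, and hence of $\Lambda$ over $\mathbb C[[z]]$.

The coordinates of $e_n$ in this basis are $l$ formal common eigenfunctions with the required normalization. The eigenspace has dimension $l$, so the $\psi^i$ exist uniquely and have these expansions. The order bounds follow by comparing extreme indices, as in Lemma 2.

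If $\Gamma$ were disconnected, we would be in the separated case, and some component would have $P^-$ as its only puncture. On it, $\psi_{kl}^0$ would have a zero of order exactly $k$ and a number of poles bounded independently of $k$. This is impossible for large $k$.

Finally, let the affine curve be smooth, with coordinate ring $B$, and let $s$ be the number of punctures. The span $W$ of the vectors $\psi_n$ is a $B$-module containing $B^l$. For a finite row $x$, the vector $\psi(x)$ has poles of order at most $k$ at the punctures exactly when $x$ lies in each $z^{-k}\Lambda$. This means that $x$ is supported in an interval of $l(sk+1)$ integers. For large $k$, the corresponding subspace of $B^l$ has dimension $l(sk+1-g)$ by Riemann's theorem. Hence $\dim W/B^l=lg$. ∎
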